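\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{\bf A short proof of the weak energy identity and the neck length formula for $\alpha$-harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u_k$ be $\alpha_k$-harmonic maps from a closed surface to a closed manifold, with $\alpha_k\to1$ and bounded $\alpha_k$-energy. Li and Wang proved that a bubble $v^j$ of scale $\lambda_k^j$ contributes
$$\mu_j^2E(v^j),\qquad \mu_j=\lim_{k\to\infty}(\lambda_k^j)^{2-2\alpha_k},$$
to the limit of the $\alpha_k$-energy. They also proved that the neck of a single bubble $v^1$ converges to a geodesic of length
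$$\sqrt{E(v^1)/\pi}\,\log\nu,\qquad \nu=\lim_{k\to\infty}(\lambda_k^1)^{-\sqrt{\alpha_k-1}}.$$
We give a short proof of both theorems, for any target and, in the first, any number of bubbles. The only decay estimate needed on the necks is one application of the maximum principle to a function of one variable.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed Riemann surface, and let $N\subset\R^K$ be a closed Riemannian submanifold with second fundamental form $A$. For $u:M\to N$ and $\Omega\subset M$, put
$$E(u,\Omega)=\int_\Omega|\nabla_gu|^2dV_g,\qquad
E_\alpha(u,\Omega)=\int_\Omega(1+|\nabla_gu|^2)^\alpha dV_g .$$
Sacks and Uhlenbeck \cite{SU} obtained harmonic maps, the critical points of $E$, as limits of critical points of $E_\alpha$ with $\alpha>1$. The latter are called $\alpha$-harmonic maps, and they solve
\begin{equation}\label{EL}
\operatorname{div}_g(w\nabla_gu)+wA(u)(\nabla_gu,\nabla_gu)=0,\qquad
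w=(1+|\nabla_gu|^2)^{\alpha-1}.
\end{equation}

As $\alpha\to1$, harmonic spheres may split off. One then asks how much energy stays in the necks between them, and what the necks converge to. For maps with tension bounded in $L^2$, the necks carry no energy and shrink to points \cite{DT,QT,LinW}. For $\alpha$-harmonic maps, no energy is lost along minimizing sequences in a fixed homotopy class \cite{CT}, under an entropy condition \cite{La}, or when the target is a sphere or a homogeneous space \cite{LZ,BR}. In general energy can be lost \cite{LW2}. Li and Wang \cite{LW} answered both questions in terms of the bubble scales, and our purpose is to give a simpler proof of their answers.

Let $u_k$ be smooth $\alpha_k$-harmonic maps with $\alpha_k>1$, $\alpha_k\to1$ and $E_{\alpha_k}(u_k,M)\le\Theta$. We take three facts from \cite[Theorems 4.4, 3.6 and 3.3]{SU}.
\begin{itemize}
\item A subsequence converges to a smooth harmonic map $u_0:M\to N$, weakly in $W^{1,2}$ and smoothly away from finitely many blow-up points.
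\item A harmonic map of finite energy from $\R^2$ minus a finite set to $N$ extends to a smooth harmonic map on $S^2$.
\item Nonconstant harmonic maps $S^2\to N$ have energy at least some $e_0>0$.
\end{itemize}

Let $x_1$ be the only blow-up point in $\overline{B_\sigma(x_1)}$. Choose isothermal coordinates centred at $x_1$, with $g=e^{2\varphi}|dx|^2$ near the closed unit disc $\overline D\subset B_\sigma(x_1)$. Coordinate discs are written $D_r(y)$.

A \emph{frame} is a sequence $(y_k,r_k)$ with $y_k\to0$ and $0<r_k\to0$. It is a \emph{bubble} if $u_k(y_k+r_k\,\cdot)$ converges to a nonconstant harmonic map in $C^1_{loc}$ away from a finite subset of $\R^2$. Two frames are \emph{distinct} if
$$\frac{r_k}{r_k'}+\frac{r_k'}{r_k}+\frac{|y_k-y_k'|}{r_k+r_k'}\to\infty .$$
A list of pairwise distinct bubbles $(x_k^j,\lambda_k^j)$, $1\le j\le n_0$, with limits $v^j:S^2\to N$, is \emph{complete} if no subsequence has a further bubble distinct from all of them.

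\begin{thm}[Li--Wang]\label{main}
After passing to a subsequence, there is a complete list of bubbles at $x_1$, and the limits $\mu_j=\lim_k(\lambda_k^j)^{2-2\alpha_k}\in[1,\infty)$ exist. For every such subsequence and list,
\begin{equation}\label{identity}
\lim_{k\to\infty}E_{\alpha_k}(u_k,B_\sigma(x_1))
=E(u_0,B_\sigma(x_1))+|B_\sigma(x_1)|+\sum_{j=1}^{n_0}\mu_j^2E(v^j).
\end{equation}
\end{thm}

\begin{thm}[Li--Wang]\label{main2}
Suppose that $n_0=1$, and let $\nu=\liminf_k(\lambda_k^1)^{-\sqrt{\alpha_k-1}}$. Along a subsequence the following hold.

1) If $\nu=1$, the neck shrinks to the point $v^1(\infty)=u_0(x_1)$. In particular, $u_0(B_\sigma(x_1))\cup v^1(S^2)$ is connected.

2) If $1<\nu<\infty$, the neck converges to a geodesic from $v^1(\infty)$ to $u_0(x_1)$ of length $\sqrt{E(v^1)/\pi}\,\log\nu$.

3) If $\nu=\infty$, the limit of the neck contains a geodesic of infinite length.
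\end{thm}

\begin{rem}
In \cite{LW}, $\mu_j$ is written as a lower limit, which is a limit along the subsequence in Theorem \ref{main}. As in \cite{LW}, geodesics are parametrized curves and need not be injective.
\end{rem}

The proof in \cite{LW} uses two Pohozaev-type identities and several rounds of estimates obtained by testing the equation on annuli. It then blows up the neck at height $\sqrt{\alpha-1}$ and computes the curvature of the averaged curve. The results have since been adapted to free boundaries \cite{JLZ,GZ} and to a fourth order approximation \cite{Ro}, and the energy identity to higher dimensions \cite{DL}. The closest recent treatment is that of Li and Qi \cite{LQ}. They study $\alpha$-harmonic necks within a general theory of three-circle inequalities, which rests on Fourier expansions, compactness arguments, and a dichotomy between decay and the dominance of one mode.

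We replace these neck estimates by two relations between functions of one variable. Write the neck as $U(t,\theta)=u(y+e^{t+i\theta})$. Let $F(t)$ be the $\alpha$-energy of $D_{e^t}(y)$, and let $h(t)=\int_{S^1}|U_\theta|^2d\theta$. Then
$$F'=\frac{2\alpha-2}{2\alpha-1}F+O(h+e^t),\qquad
h''=\int_{S^1}\big(|\nabla^2U|^2-|\Delta U|^2\big)d\theta .$$
The second relation contains the full Hessian with a good sign. It therefore absorbs, on each circle, the second order term by which \eqref{EL} differs from the harmonic map equation. The first relation bounds what remains. The maximum principle then gives a single estimate, Proposition \ref{neck}, from which both theorems follow. No small-energy regularity estimate is applied on the necks.

The individual tools are not new. The first relation is the variational identity of \cite{LW}. The averaged curve and the scheme of induction on bubbles are also taken from \cite{LW}, the induction going back to \cite{DT}. Second order differential inequalities for $h$ were used for harmonic and almost harmonic maps by Parker \cite{Pa}, Lin and Wang \cite{LinW}, and Huxol, Rupflin and Topping \cite{HRT}; see \cite{Ru} for their use on geodesic necks. The simplification lies in keeping the whole Hessian and coupling the two relations.

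\section{Preliminaries}

We drop the index $k$ and write
$$\eps=\alpha-1,\qquad \beta=\frac{2\eps}{1+2\eps}.$$
Limits are taken as $k\to\infty$, and constants $C$ do not depend on $k$.

In any conformal coordinate $z$, with $g=e^{2\psi}|dz|^2$, equation \eqref{EL} reads $\Delta u+A(u)(\nabla u,\nabla u)=-\nabla\log w\cdot\nabla u$. Here the derivatives are Euclidean and $\log w=\eps\log(1+e^{-2\psi}|\nabla u|^2)$. Hence
\begin{equation}\label{pde}
|\Delta u+A(u)(\nabla u,\nabla u)|\le2\eps\big(|\nabla^2u|+|\nabla\psi||\nabla u|\big).
\end{equation}

\subsection{Bubbles and the gradient bound}

This subsection contains standard blow-up arguments. For a frame $(y,r)$, put $\tilde u(z)=u(y+rz)$. If $\tilde u\to v$ in $C^1$ on a compact set $Z$, then
\begin{equation}\label{scale}
r^{2\eps}E_\alpha(u,y+rZ)=\int_Z(r^2+e^{-2\varphi}|\nabla\tilde u|^2)^\alpha e^{2\varphi}dz\to E(v,Z).
\end{equation}

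If $\nabla\tilde u$ is locally uniformly bounded on an open set, then $\tilde u$ subconverges there in $C^1_{loc}$ to a harmonic map of energy at most $\Theta$. Indeed, for a cutoff function $\zeta$, the Calder\'on--Zygmund inequality and \eqref{pde} give
$$\|\nabla^2(\zeta\tilde u)\|_{L^4}\le C\|\Delta(\zeta\tilde u)\|_{L^4}\le C_\zeta+C\eps\|\nabla^2(\zeta\tilde u)\|_{L^4}.$$
So $\tilde u$ is bounded in $W^{2,4}_{loc}$, and we may pass to the limit in \eqref{pde}.

Consider any finite list of pairwise distinct bubbles. Pass to a subsequence along which all $\lambda^i/\lambda^j$ and $(x^i-x^j)/\lambda^j$ have finite or infinite limits. Let $Z_j\subset\R^2$ be compact sets avoiding the limits of $(x^i-x^j)/\lambda^j$ and the exceptional points of the $j$-th bubble. The sets $x^j+\lambda^jZ_j$ are eventually disjoint, so $\sum_jE(v^j)\le\Theta$. A list therefore has at most $\Theta/e_0$ members, and one of maximal length among all subsequences is complete.

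From now on we fix any complete list. By \eqref{scale}, each $(\lambda^j)^{-2\eps}$ is bounded, so we may assume that the limits $\mu_j$ exist. Put
$$d(x)=\min\Big\{1,\ \min_j\big(\lambda^j+|x-x^j|\big)\Big\}.$$

\begin{lem}\label{grad}
We have $d\,|\nabla u|\le C$ on $\overline D$.
\end{lem}

\begin{proof}
Let $y$ maximize $d|\nabla u|$ on $\overline D$, and let $r=1/|\nabla u(y)|$. Suppose that $d(y)/r\to\infty$ along a subsequence. Then $r\to0$, and so $y\to0$. Since $d$ is $1$-Lipschitz,
$$|\nabla\tilde u(z)|\le \frac{d(y)}{d(y+rz)}\to1$$
locally uniformly, while $|\nabla\tilde u(0)|=1$. Thus a subsequence of $(y,r)$ is a bubble. It is distinct from all the listed ones because $d(y)/r\to\infty$. This contradicts completeness.
\end{proof}

In particular $n_0\ge1$. With $\lambda_*=\min_j\lambda^j$, we obtain
\begin{equation}\label{w}
1\le w\le(1+C\lambda_*^{-2})^\eps\le\max_j\mu_j+o(1)\quad\text{on }\overline D .
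\end{equation}
Since $2\eps-\beta=O(\eps^2)$, we also have, for $\lambda_*\le r\le1$,
\begin{equation}\label{powers}
\eps\log(1/r)\le C,\qquad r^{-\beta}=(1+o(1))\,r^{-2\eps}\le C .
\end{equation}

Given a frame $(y,r)$, we can pass to a subsequence along which each index $j$ is of one of three types:
\begin{itemize}
\item $j$ is \emph{far} if $(\lambda^j+|x^j-y|)/r\to\infty$;
\item $j$ \emph{concentrates at} $p\in\R^2$ if $\lambda^j/r\to0$ and $(x^j-y)/r\to p$;
\item $j$ \emph{matches} if $\lambda^j/r\to c\in(0,\infty)$ and $(x^j-y)/r$ converges in $\R^2$.
\end{itemize}
At most one index matches, since the bubbles are distinct. Let $P$ be the set of points at which some index concentrates.

\begin{lem}\label{frames}
A subsequence of $\tilde u$ converges in $C^1_{loc}(\R^2\setminus P)$ to a harmonic map $v$. If $j$ matches, then $E(v)=E(v^j)$. If no index matches, then $v$ is constant.
\end{lem}

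\begin{proof}
On compact subsets of $\R^2\setminus P$, the function $d(y+rz)/r$ is eventually bounded below by a positive constant. So Lemma \ref{grad} bounds $\nabla\tilde u$ there. If $j$ matches, $v$ and $v^j$ differ by a translation and a dilation. Otherwise $(y,r)$ is distinct from every listed bubble, and completeness forces $v$ to be constant.
\end{proof}

\subsection{Two identities on circles}

Fix $y$ with $|y|\le\frac12$. For $e^t\le\frac12$, put $U(t,\theta)=u(y+e^{t+i\theta})$ and $F(t)=E_\alpha(u,D_{e^t}(y))$. Derivatives of $U$ refer to the flat cylinder. Define
$$h(t)=\int_{S^1}|U_\theta|^2d\theta,\qquad
q(t)=\int_{S^1}|\nabla U|^2d\theta,\qquad
H(t)=\int_{S^1}|\nabla^2U|^2d\theta .$$
Let $\bar U(t)$ be the mean of $U(t,\cdot)$. Wirtinger's inequality, applied to $U_t$ and $U_\theta$, gives
\begin{equation}\label{wirt}
h+\int_{S^1}|U_t-\bar U'|^2d\theta\le H .
\end{equation}
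Differentiating $F$ gives
\begin{equation}\label{Fprime}
F'=\int_{S^1}w\big(|\nabla U|^2+e^{2t+2\varphi}\big)d\theta\ \ge\ q .
\end{equation}

\begin{lem}\label{two}
We have
\begin{align}
|F'-\beta F|&\le C(h+e^t),\label{poh}\\
h''&=H-\int_{S^1}|\Delta U|^2d\theta.\label{hess}
\end{align}
\end{lem}

\begin{proof}
In the coordinate $x$, the density of $E_\alpha$ is $f=w(e^{2\varphi}+|\nabla u|^2)$. Put
$$T_{ij}=2\alpha w\,\partial_iu\cdot\partial_ju-f\delta_{ij},\qquad\text{so that}\qquad
\operatorname{tr}T=2\eps f-2\alpha we^{2\varphi}.$$
Since $\operatorname{div}(w\nabla u)$ is normal to $N$,
$$\partial_jT_{ij}=\alpha w\,\partial_i|\nabla u|^2-\partial_if=(\partial_i\varphi)\operatorname{tr}T.$$
Apply the divergence theorem to $T_{ij}(x-y)^i$ on $D_r(y)$, where $r=e^t$. As $w$ and $F$ are bounded,
$$r^2\int_{S^1}T_{rr}\,d\theta=\int_{D_r(y)}\big(1+(x-y)\cdot\nabla\varphi\big)\operatorname{tr}T\,dx=2\eps F+O(r).$$
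On the other hand, $T_{rr}=(2\alpha-1)f-2\alpha w(e^{2\varphi}+r^{-2}|U_\theta|^2)$. So the left side equals $(2\alpha-1)F'+O(h+r^2)$, which proves \eqref{poh}.

One integration by parts in $\theta$ gives
$$h''=2\int_{S^1}\big(|U_{t\theta}|^2-U_{tt}\cdot U_{\theta\theta}\big)d\theta ,$$
and this is \eqref{hess}.
\end{proof}

\section{The proof of Theorem \ref{main}}

\subsection{The estimate on a neck}

\begin{pro}\label{neck}
There are constants $\eta_0\in(0,\frac12)$ and $C$ with the following property. Suppose that $\log\lambda_*\le a<b$ and
$$\eta:=\eps+e^b+\sup_{[a,b]\times S^1}|\nabla U|\le\eta_0 .$$
Put $\Phi(t)=\eps+e^{(a-t)/2}+e^{(t-b)/2}$. Then, on $[a,b]$,
\begin{gather}
h''\ge\tfrac12H-C\eta^2\Phi,\qquad h\le C\eta^2\Phi,\label{hest}\\
|F'-\beta F|\le C\eta\Phi,\qquad
|e^{-\beta t}F(t)-e^{-\beta b}F(b)|\le C\eta.\label{Fest}
\end{gather}
\end{pro}

\begin{proof}
Note that $e^t\le\eta\Phi$. On the cylinder $\psi=t+\varphi$ has bounded gradient, so \eqref{pde} gives $|\Delta U|\le2\eps|\nabla^2U|+C\eta|\nabla U|$. By \eqref{Fprime} and \eqref{poh}, $q\le C(h+\Phi)$. Therefore \eqref{hess} yields
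$$h''\ge(1-8\eps^2)H-C\eta^2(h+\Phi).$$
As $h\le H$, the first inequality in \eqref{hest} follows if $\eta_0$ is small.

In particular $h''-\frac12h\ge-C\eta^2\Phi$, whereas $\Phi''-\frac12\Phi\le-\frac14\Phi$. At $t=a$ and $t=b$ we have $h\le2\pi\eta^2\le2\pi\eta^2\Phi$. So for a large constant $C_1$, the function $G=h-C_1\eta^2\Phi$ satisfies $G''\ge\frac12G$ and is nonpositive at both ends. It cannot have a positive maximum, and \eqref{hest} follows.

Now \eqref{poh} gives the first inequality in \eqref{Fest}. For the second, multiply by $e^{-\beta t}$ and integrate. By \eqref{powers}, both $e^{-\beta t}$ and $\int_a^b\Phi\le\eps(b-a)+4$ are bounded.
\end{proof}

Thus $r^{-\beta}E_\alpha(u,D_r(y))$ is almost constant across a neck. This explains the square in \eqref{identity}: one factor $\mu_j$ comes from \eqref{scale}, and the other from the weight $r^{-\beta}$.

\subsection{Summing over the bubbles}

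For quantities depending on $k$ and on a large parameter $R$, write $X\approx Y$ if
$$\lim_{R\to\infty}\limsup_{k\to\infty}|X-Y|=0 .$$
Let $y\to0$ and $0<r\le1$. We say that $(y,r)$ \emph{isolates} a nonempty set $J\subset\{1,\dots,n_0\}$ if $(\lambda^j+|x^j-y|)/r$ tends to $0$ for $j\in J$ and stays away from $0$ for $j\notin J$.

\begin{pro}\label{sum}
If $(y,r)$ isolates $J$, then along a subsequence
$$r^{-\beta}E_\alpha(u,D_{r/R}(y))\approx\sum_{j\in J}\mu_j^2E(v^j).$$
\end{pro}

\begin{proof}
We use induction on $|J|$. Moving $y$ by $o(r)$ keeps the disc between those with parameters $2R$ and $R/2$. So we may assume that $y=x^i$ for some $i\in J$. Put
$$\rho=\max_{j\in J}\big(\lambda^j+|x^j-y|\big)=o(r).$$

\emph{Step 1: from scale $r$ to scale $\rho$.} We claim that
\begin{equation}\label{small}
\sup_{R\rho\le|x-y|\le r/R}|x-y|\,|\nabla u(x)|\approx0 .
\end{equation}
Otherwise, along a subsequence, there are radii $\tau$ with $\rho/\tau\to0$ and $\tau/r\to0$ for which $\tau\max_{\partial D_\tau(y)}|\nabla u|$ stays away from $0$. In the frame $(y,\tau)$, the indices in $J$ concentrate at $0$ and all others are far. By Lemma \ref{frames}, the rescaled maps subconverge to a constant in $C^1$ near the unit circle, a contradiction.

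So Proposition \ref{neck} applies with $a=\log(R\rho)$, $b=\log(r/R)$ and $\eta\approx0$. Since $R^\beta\to1$ for fixed $R$, it gives
\begin{equation}\label{transfer}
r^{-\beta}E_\alpha(u,D_{r/R}(y))\approx\rho^{-\beta}E_\alpha(u,D_{R\rho}(y)).
\end{equation}

\emph{Step 2: the energy at scale $\rho$.} Apply Lemma \ref{frames} to the frame $(y,\rho)$, whose far indices are exactly those outside $J$. For $p\in P$, let $J_p\subset J$ be the set of indices concentrating at $p$. Then $(y+\rho p,\rho)$ isolates $J_p$.

Moreover $J_p\ne J$. Indeed, if $J_p=J$, then $p=0$ because $y=x^i$, and the definition of $\rho$ gives $\rho=o(\rho)$. In particular $P$ is empty when $|J|=1$. By induction,
$$\rho^{-\beta}E_\alpha(u,D_{\rho/R}(y+\rho p))\approx\sum_{j\in J_p}\mu_j^2E(v^j)\qquad(p\in P).$$
The rest of the disc is $y+\rho Z_R$, where $Z_R=\overline{D_R(0)}\setminus\bigcup_{p\in P}D_{1/R}(p)$. By \eqref{scale}, \eqref{powers} and Lemma \ref{frames},
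$$\rho^{-\beta}E_\alpha(u,y+\rho Z_R)\approx\rho^{-4\eps}E(v,Z_R)\approx
\begin{cases}\mu_j^2E(v^j)&\text{if $j$ matches},\\ 0&\text{if no index matches}.\end{cases}$$
Each index of $J$ either matches or lies in exactly one $J_p$. Adding these relations and using \eqref{transfer} finishes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The complete list and the limits $\mu_j$ were obtained in Section 2.1. The pair $(0,1)$ isolates $\{1,\dots,n_0\}$. So along a subsequence,
$$E_\alpha(u,D_{1/R}(0))\approx\sum_{j=1}^{n_0}\mu_j^2E(v^j).$$
Smooth convergence away from $x_1$ gives
$$E_\alpha(u,B_\sigma(x_1)\setminus D_{1/R}(0))\approx E(u_0,B_\sigma(x_1))+|B_\sigma(x_1)|.$$
The sum of these relations is \eqref{identity} along the subsequence. The argument applies to every subsequence, so \eqref{identity} holds.
\end{proof}

\section{The limit of the neck}

Now let $n_0=1$, and write $y=x^1$, $\lambda=\lambda^1$, $v=v^1$ and $\mu=\mu_1$. Pass to a subsequence along which $\lambda^{-\sqrt\eps}\to\nu$. Use Proposition \ref{sum} and \eqref{small} with $r=1$ and $\rho=\lambda$. By a diagonal argument we can let $R=R_k\to\infty$ so slowly that, with $a=\log(R\lambda)$ and $b=-\log R$,
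\begin{gather*}
R^2\lambda\to0,\qquad\sqrt\eps\log R\to0,\qquad\eta\to0,\qquad F(b)\to\mu^2E(v),\\
\sup_{D_R(0)}|u(y+\lambda\,\cdot)-v|\to0,\qquad
\sup_{B_\sigma(x_1)\setminus D_{1/R}(y)}|u-u_0|\to0 .
\end{gather*}
The \emph{neck} is the restriction of $U$ to $[a,b]\times S^1$. Its ends converge uniformly, and its rescaled length converges:
\begin{equation}\label{ends}
U(a,\cdot)\to v(\infty),\qquad U(b,\cdot)\to u_0(x_1),\qquad\sqrt\eps\,(b-a)\to\log\nu .
\end{equation}

\subsection{The case $\nu=1$}

We begin with an estimate valid for all $\nu$. By \eqref{Fprime} and \eqref{Fest},
\begin{equation}\label{q}
2\pi|\bar U'|^2\le q\le C(\eps+\eta\Phi).
\end{equation}
Take square roots, integrate, and use $|U-\bar U|\le C\eta$. For $t_1,t_2\in[a,b]$ this gives
\begin{equation}\label{lip}
|U(t_1,\theta_1)-U(t_2,\theta_2)|\le C\sqrt\eps\,|t_1-t_2|+C\sqrt\eta .
\end{equation}
If $\nu=1$, the right side tends to $0$ uniformly, by \eqref{ends}. Hence the neck shrinks to a point and $v(\infty)=u_0(x_1)$. This proves part 1) of Theorem \ref{main2}.

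\subsection{The geodesic equation when $\nu>1$}

If $\nu<\infty$, let $t_0=a$ and $I=(0,\log\nu)$. If $\nu=\infty$, let $t_0=(a+b)/2$ and $I=\R$. We use the variable $s=\sqrt\eps\,(t-t_0)$ and set
$$\gamma_k(s)=\bar U(t_0+s/\sqrt\eps).$$

\begin{pro}\label{geo}
A subsequence of $\gamma_k$ converges in $C^1_{loc}(I)$ to a geodesic $\gamma$ of $N$, and
\begin{equation}\label{speed}
E(v)\le\pi|\gamma'|^2\le\mu^2E(v).
\end{equation}
\end{pro}

\begin{proof}
All estimates below are for $s$ in a compact subinterval of $I$. There $t$ is at distance at least $c/\sqrt\eps$ from $a$ and $b$, so $\Phi\le2\eps$ for large $k$. By \eqref{q} and \eqref{hest}, $q\le C\eps$ and $h=o(\eps)$. In particular $\gamma_k'$ is bounded.

Multiply the first inequality of \eqref{hest} by a function $0\le\chi\in C_c^\infty(I)$, and integrate by parts twice:
$$\frac12\int\chi H\,ds\le\eps\int\chi''(s)\,h\,ds+C\eta^2\int\chi\Phi\,ds=o(\eps).$$
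Thus
\begin{equation}\label{H}
H/\eps\to0\quad\text{in }L^1_{loc}(I).
\end{equation}

Extend $A$ to a smooth, compactly supported field of bilinear maps on $\R^K$. By \eqref{wirt} and $|U-\bar U|\le C\eta$, the mean of $A(U)(\nabla U,\nabla U)$ over $S^1$ differs from $A(\bar U)(\bar U',\bar U')$ by at most $C(\eta q+\sqrt{qH})$. The mean of $\Delta U$ is $\bar U''$. Averaging \eqref{pde} and dividing by $\eps$, we find
$$|\gamma_k''+A(\gamma_k)(\gamma_k',\gamma_k')|\le C\big(\eta+\sqrt\eps+\sqrt{H/\eps}\,\big)\to0\quad\text{in }L^2_{loc}(I).$$
So $\gamma_k$ is bounded in $W^{2,2}_{loc}(I)$, and it subconverges in $C^1_{loc}(I)$ to a solution $\gamma$ of $\gamma''+A(\gamma)(\gamma',\gamma')=0$. The limit lies in $N$ because $|U-\bar U|\to0$. Hence it is a geodesic.

It remains to bound the speed. By \eqref{wirt}, $0\le q-2\pi|\bar U'|^2\le H$. So \eqref{H} shows that $q/\eps\to2\pi|\gamma'|^2$ in $L^1_{loc}(I)$. From \eqref{Fprime}, \eqref{w} and $e^t\le\eta\Phi=o(\eps)$, we get
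$$q\le F'\le\mu q+o(\eps).$$
Finally, \eqref{Fest} gives
$$F'/\eps=2F+o(1)=2e^{\beta t}\mu^2E(v)+o(1),$$
and $\mu^{-1}-o(1)\le\lambda^\beta\le e^{\beta t}\le1$. Together these prove \eqref{speed}.
\end{proof}

\subsection{The proof of Theorem \ref{main2} when $\nu>1$}

Suppose that $1<\nu<\infty$. Then $\eps\log(1/\lambda)=O(\sqrt\eps)$, so $\mu=1$, and \eqref{speed} gives $|\gamma'|=\sqrt{E(v)/\pi}$. Extend $\gamma$ to a geodesic defined on $\R$. Estimate \eqref{lip} carries the convergence up to the ends of the neck:
$$\sup_{[a,b]\times S^1}\big|U(t,\theta)-\gamma(\sqrt\eps\,(t-a))\big|\to0 .$$
By \eqref{ends}, $\gamma(0)=v(\infty)$ and $\gamma(\log\nu)=u_0(x_1)$. The length of $\gamma$ on $[0,\log\nu]$ is $\sqrt{E(v)/\pi}\,\log\nu$. This is part 2).

Suppose that $\nu=\infty$. Then $U(t_0+s/\sqrt\eps,\theta)\to\gamma(s)$ locally uniformly on $\R\times S^1$. The geodesic $\gamma:\R\to N$ has positive speed by \eqref{speed}, so its length is infinite. This is part 3), and Theorem \ref{main2} is proved.\qed

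\section{A comment on several bubbles}

Suppose that all $\mu_j$ equal $1$. Then the argument of Section 4 applies to each annulus $R\rho\le|x-y|\le r/R$ in the proof of Proposition \ref{sum}. On such an annulus $w\to1$ and $F\to\sum_{j\in J}E(v^j)$. Along a subsequence, the limit is therefore a geodesic of length
$$\Big(\frac1\pi\sum_{j\in J}E(v^j)\Big)^{1/2}\lim_{k\to\infty}\sqrt{\alpha-1}\,\log\frac r\rho .$$
For two concentric bubbles this gives the two lengths stated in a remark in the introduction of \cite{LW}.

\end{document}
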